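# Two-sided exponential bounds for planar Neumann–Poincaré eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang and Miyanishi bounded the Neumann–Poincaré eigenvalues of an analytic curve from above in terms of a modified Grauert radius. We replace that radius by a condenser modulus R, which is never smaller and can be arbitrarily larger. We prove that the true decay exponent lies between R and 6R. We also prove that only circles have super-exponentially decaying eigenvalues, which answers a question of Miyanishi and Rozenblum. Finally, we find the sharp order of the uniform bound at the endpoint of the original estimate.

## 1. Introduction

Let Γ be a $C^{1,\alpha}$ Jordan curve. The Neumann–Poincaré operator
$$\mathcal K^*\varphi(x)=\frac1{2\pi}\int_\Gamma\frac{\langle x-y,\nu_x\rangle}{|x-y|^2}\varphi(y)\,d\sigma(y)$$
is compact on $H_0^{-1/2}(\Gamma)$, and its spectrum is symmetric about 0. Let $\frac12>\mu_1\ge\mu_2\ge\cdots$ be its positive eigenvalues, completed by zeros if necessary. In the notation of [AKM], $\mu_n=|\lambda_{2n-1}|=|\lambda_{2n}|$. We write $\mathbb D$ for the unit disc and $\mathbb T$ for its boundary.

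### Known results

For analytic Γ, the *modified maximal Grauert radius* $\epsilon_\Gamma$ is the supremum of the numbers ε for which some regular parametrization $Q:\mathbb T\to\Gamma$ extends analytically to $e^{-\epsilon}<|\tau|<e^{\epsilon}$ with $Q^{-1}(\Gamma)=\mathbb T$. Our results hold whether or not Q is allowed to have poles. Ando, Kang and Miyanishi [AKM] proved
$$\mu_n\le C_\epsilon e^{-n\epsilon}\qquad\text{for every }\epsilon<\epsilon_\Gamma.\tag{1.1}$$
They left open whether this exponent is optimal in general, and whether one can take $\epsilon=\epsilon_\Gamma$.

To my knowledge, (1.1) has remained the best general bound for analytic curves; see the survey [AKMP]. Polynomial upper bounds under finite smoothness are proved in [MS], [JL] and [FKM].

In the other direction, the operator has finite rank only for circles [Sh]. Miyanishi and Rozenblum [MR, §1.2] record as open whether the decay can be super-exponential. I know of no earlier lower bound on the decay rate for general curves.

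### New results

Let $f_+$ map $\mathbb D$ conformally onto the interior of Γ. Let $f_-$ map $\{|\xi|>1\}$ conformally onto the exterior, fixing ∞. On Γ put $z=f_+^{-1}$ and $w=f_-^{-1}$.

An *obstacle* is a nonempty finite union $E\subset\mathbb D$ of disjoint closed Jordan domains with smooth boundaries. Let U be harmonic in $\mathbb D\setminus E$, with $U=1$ on E and $U=0$ on $\mathbb T$. The reciprocal of the Green capacity of E is
$$\operatorname{mod}E=2\pi\Big/\int_{\mathbb D}|\nabla U|^2\,dA .$$
Let $\mathcal S(E)$ be the set of continuous maps $\overline{\mathbb D}\setminus E\to\overline{\mathbb D}$ that are holomorphic in $\mathbb D\setminus E$.

**Definition.** Let Γ be $C^\infty$. Then $R(\Gamma)$ is the supremum of the numbers $\epsilon>0$ for which there exist

- a smooth, regular, positively oriented parametrization $Q:\mathbb T\to\Gamma$,
- obstacles $E_j$ with $\operatorname{mod}E_j\ge\epsilon$, and
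- maps $\phi_j^\pm\in\mathcal S(E_j)$ with $\phi_j^+\to z\circ Q$ and $\phi_j^-\to w\circ Q$ uniformly on $\mathbb T$.

If there is no such ε, put $R(\Gamma)=0$.

This extends the Grauert radius from round annuli to general condensers. Indeed, let Q be as in the definition of $\epsilon_\Gamma$. Replacing τ by $1/\tau$ if necessary, we may assume it is positively oriented. It then maps the inner half of the annulus inside Γ and the outer half outside. Hence
$$\phi^+=f_+^{-1}\circ Q,\qquad \phi^-(\tau)=1\big/\,\overline{f_-^{-1}(Q(1/\bar\tau))}\tag{1.2}$$
belong to $\mathcal S(\{|\tau|\le e^{-\epsilon}\})$, and they equal $z\circ Q$ and $w\circ Q$ on $\mathbb T$. This obstacle has modulus ε, so $R(\Gamma)\ge\epsilon_\Gamma$.

**Theorem 1.** *For every $C^\infty$ Jordan curve,*
$$R(\Gamma)\le\liminf_{n\to\infty}\frac1n\log\frac1{\mu_n}\le\limsup_{n\to\infty}\frac1n\log\frac1{\mu_n}\le6R(\Gamma).$$
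*For analytic curves $R(\Gamma)\ge\epsilon_\Gamma$. For every $M>0$ there is an analytic curve with $\epsilon_\Gamma\le1/M$ and $R(\Gamma)\ge M$.*

Thus R gives the decay exponent up to an absolute factor, while the exponent in (1.1) can be wrong by an arbitrarily large factor. The first inequality is an equality for ellipses, by [AKM, Example 2].

**Theorem 2.** *For every $C^{1,\alpha}$ Jordan curve,*
$$\liminf_{n\to\infty}\mu_n^{1/n}\ge(\mu_1/9)^6 .$$
*In particular, unless Γ is a circle, there is $c>0$ with $\mu_n\ge c^n$ for all n.*

**Theorem 3.** *For every $\epsilon>0$ and $n\ge1$,*
$$\frac{1-e^{-\epsilon}}2\,\sqrt n\,e^{-n\epsilon}\le\sup\{\mu_n(\Gamma):\epsilon_\Gamma\ge\epsilon\}\le\frac{\sqrt n\,e^{-n\epsilon}}{1-e^{-2\epsilon}} .$$

So (1.1) holds at the endpoint with an extra factor $\sqrt n$, and this factor is necessary if the constant depends only on ε. I do not decide whether it can be removed when the constant may depend on Γ. Nor do I claim that the constant 6 is optimal.

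The main step is in Section 3. There we show that one very small eigenvalue forces the welding map $w\circ f_+$ to be close to a function that is holomorphic and bounded by 1 off a set of small capacity. For the role of Green capacity in related approximation problems, see [FM] and [LQR].

## 2. A bilinear form

A *chart* is an orientation-preserving $C^1$ diffeomorphism $\zeta:\Gamma\to\mathbb T$. By Kellogg's theorem, z and w are charts, and they are smooth if Γ is.

For $u=\sum u_k\zeta^k\in H^{1/2}(\Gamma)$, put $\|u\|_\zeta^2=\sum|k||u_k|^2$. Let $P_\zeta^+u$ and $P_\zeta^-u$ be the parts of the series with $k>0$ and $k<0$. Douglas's double-integral formula for $\|u\|_\zeta^2$ shows that the seminorms of different charts are equivalent, and that
$$\|uv\|_\zeta\le\|u\|_\infty\|v\|_\zeta+\|v\|_\infty\|u\|_\zeta.\tag{2.1}$$

In this section we work modulo constants. Let $\mathcal D_\zeta$ be the range of $P_\zeta^+$, with the norm $\|\cdot\|_\zeta$. The antisymmetric form
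$$\beta(u,v)=\frac1{2\pi i}\int_\Gamma u\,dv=\sum_k k\,u_{-k}v_k$$
does not depend on the chart. It vanishes on $\mathcal D_\zeta\times\mathcal D_\zeta$, and
$$\beta(\bar u,u)=\|P_\zeta^+u\|_\zeta^2-\|P_\zeta^-u\|_\zeta^2.\tag{2.2}$$

Define the Grunsky matrix $G=(\sqrt{kl}\,g_{kl})_{k,l\ge1}$ by
$$\log\frac{f_-(\xi)-f_-(\eta)}{\xi-\eta}=\text{const}-\sum_{k,l\ge1}g_{kl}\,\xi^{-k}\eta^{-l}.$$
We use the known fact that its singular values are $s_n(G)=2\mu_n$ ([Sc], [JL]). In particular, $\mu_1=0$ only if $f_-$ is affine, that is, only for circles.

On Γ the k-th Faber polynomial equals $w^k+k\sum_lg_{kl}w^{-l}$, and polynomials are dense in $\mathcal D_z$. Regard G as an operator from the orthonormal basis $w^k/\sqrt k$ to the basis $w^{-l}/\sqrt l$. Then $\mathcal D_z=\{v+Gv:v\in\mathcal D_w\}$, and (2.2) gives $\|v+Gv\|_z^2=\|v\|_w^2-\|Gv\|_w^2$. Hence $P_w^-|_{\mathcal D_z}$, with the norm $\|\cdot\|_w$ on its range, has singular values
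$$\sigma_n=2\mu_n\big/\sqrt{1-4\mu_n^2}.\tag{2.3}$$
These are the singular values of the form β on $\mathcal D_z\times\mathcal D_w$. They are therefore also the singular values of $P_z^-|_{\mathcal D_w}$, with the norm $\|\cdot\|_z$ on its range.

**Lemma 4.** *Let τ be a chart, and suppose $\|P_\tau^+v\|_\tau\le K\|v\|_\zeta$ for $v\in\mathcal D_\zeta$, $\zeta\in\{z,w\}$. Let $W\subset\mathcal D_\tau$ be a closed subspace of codimension at most n such that*
$$|\beta(F,v)|\le\delta\|F\|_\tau\|P_\tau^+v\|_\tau\qquad(F\in W,\ v\in\mathcal D_z\cup\mathcal D_w).$$
*Then $\mu_{n+1}\le K^2\delta$.*

*Proof.* By (2.2),
$$\|P_\tau^+v\|_\tau\ge\|v\|_\zeta\qquad(v\in\mathcal D_\zeta).\tag{2.4}$$
So $P_\tau^+:\mathcal D_z\to\mathcal D_\tau$ has closed range. If $F\in\mathcal D_\tau$ is orthogonal to this range, then $\beta(\bar F,\cdot)$ vanishes on $\mathcal D_z$, so $P_z^+F=0$. Then $\|F\|_\tau^2=\beta(\bar F,F)\le0$. Thus the map is onto.

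Let $u\in\mathcal D_z$ satisfy $F:=P_\tau^+u\in W$. This imposes at most n conditions on u. Given $v\in\mathcal D_w$, choose $v'\in\mathcal D_z$ with $P_\tau^+v'=P_\tau^+v$. Then
$$\beta(u,v)=\beta(u,v-v')=\beta(F,v-v').$$
So $|\beta(u,v)|\le2\delta K^2\|u\|_z\|v\|_w$, and $2\mu_{n+1}\le\sigma_{n+1}\le2K^2\delta$. ∎

## 3. Small eigenvalues force analytic continuation

**Proposition 5.** *Let Γ be $C^{1,\alpha}$, and let $0<\ell<\limsup\frac1n\log\frac1{\mu_n}$. Then there are obstacles $E_j$ with $\operatorname{mod}E_j\ge\ell/6$ and maps $r_j\in\mathcal S(E_j)$ such that $r_j\to w\circ f_+$ uniformly on $\mathbb T$.*

We need two lemmas. Let $\mathcal B_m$ be the set of Blaschke products of degree at most m, including the unimodular constants. It is compact for locally uniform convergence in $\mathbb D$. The first lemma is a device of Fisher and Micchelli [FM].

**Lemma 6.** *Every continuous odd map $\mathcal B_m\to\mathbb C^m$ has a zero.*

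*Proof.* By the Carathéodory–Fejér theorem, each nonzero vector in $\mathbb C^{m+1}$ is the vector of the first $m+1$ Taylor coefficients of $tb$ for exactly one pair $t>0$, $b\in\mathcal B_m$. So the normalized coefficient vector defines a continuous odd bijection $\mathcal B_m\to S^{2m+1}$. By compactness it is a homeomorphism. Apply the Borsuk–Ulam theorem. ∎

The second lemma is a quantitative version of Flanders's argument [Fl] for linear spaces of matrices of bounded rank.

**Lemma 7.** *Let $X\mapsto A_X$ be a bounded linear map from a complex normed space into the compact operators between two infinite-dimensional Hilbert spaces. Suppose $s_{m+1}(A_X)\le1$ whenever $\|X\|\le1$. Then there is $X_0$ with $\|X_0\|\le1$ such that, for all $X,f,g$,*
$$|\langle A_Xf,g\rangle|\le2e(m+1)\|X\|\,\big(\|f\|^2+\|A_{X_0}f\|^2\big)^{1/2}\big(\|g\|^2+\|A_{X_0}^*g\|^2\big)^{1/2}.$$

*Proof.* Let
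$$M=\sup_{\|X\|\le1}\prod_{j\le m+1}\big(1+s_j(A_X)^2\big).$$
Choose $X_0$ in the unit ball for which the product is at least $M/2$. The product over $j\le m$ is then at least $M/4$.

Fix f, g and X with $\|X\|\le1$. Choose an $(m+1)$-dimensional subspace of the domain containing f and the first m right singular vectors of $A_{X_0}$. Choose one in the target containing g and the first m left singular vectors. Let A and A′ be the compressions of $A_{X_0}$ and $A_X$ to these subspaces.

For $t\in\mathbb C$, let $\mathcal E(t)$ be the vector of all minors of $A+tA'$ in orthonormal bases, including the empty minor 1. By the Cauchy–Binet formula,
$$\|\mathcal E(t)\|^2=\det\big(I+(A+tA')^*(A+tA')\big).$$
Thus $\|\mathcal E(0)\|^2\ge M/4$ and $\|\mathcal E(t)\|^2\le(1+|t|)^{2m+2}M$. Cauchy's estimate on $|t|=1/(m+1)$ gives $\|\mathcal E'(0)\|\le e(m+1)\sqrt M$. Differentiating the logarithm of the determinant, we get
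$$\big\|(I+AA^*)^{-1/2}A'(I+A^*A)^{-1/2}\big\|_{HS}^2=\partial_t\partial_{\bar t}\log\|\mathcal E\|^2\Big|_{t=0}\le\frac{\|\mathcal E'(0)\|^2}{\|\mathcal E(0)\|^2}\le4e^2(m+1)^2 .$$
The lemma follows, since $\langle A'f,g\rangle=\langle A_Xf,g\rangle$, $\|Af\|\le\|A_{X_0}f\|$ and $\|A^*g\|\le\|A_{X_0}^*g\|$. ∎

*Proof of Proposition 5.* Identify Γ with $\mathbb T$ through z. Blaschke products, the Hardy space $H^2$ and the disc algebra refer to the variable z. Constants C depend only on the two charts.

Fix $n\ge1$ and $\delta>0$ with $\sigma_{n+1}\le\delta$, and put $m=2n$. Let $\mathcal X$ be the space of continuous $X\in H^{1/2}(\Gamma)$ with $P_w^-X=0$, normed by $\|X\|=\|X\|_\infty+\|X\|_w$.

**Step 1: a denominator for each X.** We claim that if $\|X\|\le1$, then some $b\in\mathcal B_m$ satisfies
$$\|P_z^-(Xb)\|_z\le\delta_1:=C\sqrt n\,\delta.\tag{3.1}$$

By (2.3), there are closed subspaces $V_z\subset\mathcal D_z$ and $V_w\subset\mathcal D_w$, each of codimension n, on which $P_w^-$ and $P_z^-$ respectively have norm at most δ.

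For $b\in\mathcal B_m$ we have $\|b\|_z^2=\deg b\le m$, and $\|Xb\|_w\le C\sqrt n$ by (2.1). Convergence in $\mathcal B_m$ implies weak $L^2$ convergence of b and Xb. By these bounds it also implies their weak $H^{1/2}$ convergence. The $2n$ linear conditions
$$P_z^+b\in V_z,\qquad P_w^+(Xb)\in V_w$$
are therefore given by a continuous odd map $\mathcal B_m\to\mathbb C^m$. Lemma 6 provides b satisfying them. In particular $\|P_w^-b\|_w\le\sqrt m\,\delta$.

Let $H^2_w\subset L^2(|dw|/2\pi)$ be the Hardy space of the chart w. For every $u\in H^{1/2}(\Gamma)$,
$$\|P_w^-u\|_w^2=\sum_{j\ge0}\operatorname{dist}(w^ju,H_w^2)^2 .$$
Multiplication by X is a contraction of $L^2$ that preserves $H_w^2$. Hence $\|P_w^-(Xb)\|_w\le\|P_w^-b\|_w\le\sqrt m\,\delta$. Consequently
$$\|P_z^-(Xb)\|_z\le\|P_z^-P_w^+(Xb)\|_z+C\|P_w^-(Xb)\|_w\le C\sqrt n\,\delta ,$$
which is (3.1).

**Step 2: a common denominator.** Let $H_u:H^2\to(H^2)^\perp$ be the Hankel operator with symbol u, that is, multiplication by u followed by orthogonal projection. Then $\|H_u\|\le\|H_u\|_{HS}=\|P_z^-u\|_z$. For continuous u, Nehari's theorem says that $\|H_u\|$ is the uniform distance from u to the disc algebra [Pe, Ch. 1].

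With b as in (3.1), we have $H_X(bf)=H_{Xb}f$, and $bH^2$ has codimension at most m. So $s_{m+1}(H_X)\le\delta_1$ whenever $\|X\|\le1$. Apply Lemma 7 to $A_X=H_X/\delta_1$, and let $b_0$ satisfy (3.1) for the resulting $X_0$.

Let $f\in H^2$ and $g\in(H^2)^\perp$. Then $\bar b_0g\in(H^2)^\perp$, and
$$H_{X_0}(b_0f)=H_{X_0b_0}f,\qquad H_{X_0}^*(\bar b_0g)=H_{X_0b_0}^*g,\qquad\langle H_X(b_0f),\bar b_0g\rangle=\langle H_{Xb_0^2}f,g\rangle .$$
Lemma 7, applied to the vectors $b_0f$ and $\bar b_0g$, gives
$$\|H_{Xb_0^2}\|\le4e(m+1)\,\delta_1\|X\|\qquad\text{for all }X\in\mathcal X.\tag{3.2}$$

**Step 3: a bounded continuation.** Assume $\delta_1\le1$ and fix $0<\eta<1$. Apply Step 1 and Nehari's theorem to $X=w/2$. This gives $b_1\in\mathcal B_m$ and a function a in the disc algebra with
$$|a-wb_1|\le3\delta_1\quad\text{on }\mathbb T .$$

For $|c|\ge1+\eta$, put $X_c=c/(w-c)=-\sum_{k\ge0}(w/c)^k$. Then $\|X_c\|\le C_\eta$ uniformly in c. By (3.2), there is $a_c$ in the disc algebra with $|a_c-b_0^2X_c|\le C_\eta n\delta_1$ on $\mathbb T$. On $\mathbb T$ we have the identity
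$$\Big(\frac ac-b_1\Big)a_c-b_1b_0^2=\Big(\frac ac-b_1\Big)(a_c-b_0^2X_c)+\frac{a-wb_1}c\,b_0^2X_c .$$
The right side is bounded by $\gamma:=C'_\eta n^{3/2}\delta$, uniformly in c. The left side belongs to the disc algebra, so it is bounded by γ throughout $\overline{\mathbb D}$.

Suppose that $b_1(z_0)\ne0$ and $|a(z_0)/b_1(z_0)|\ge1+\eta$. Taking $c=a(z_0)/b_1(z_0)$ and evaluating at $z_0$ gives $|b_1b_0^2(z_0)|\le\gamma$. Therefore
$$|a/b_1|<1+\eta\quad\text{wherever}\quad|b_1b_0^2|>\gamma.\tag{3.3}$$

Assume $2\gamma<1$. The Blaschke product $B=zb_1b_0^2$ has degree between 1 and $6n+1$. Choose a regular value $\gamma'\in(\gamma,2\gamma)$ of $|B|$, and put $E=\{|B|\le\gamma'\}$. By the maximum principle, E is an obstacle. Off E its potential is $U=\log|B|/\log\gamma'$, so
$$\operatorname{mod}E=\frac{\log(1/\gamma')}{\deg B}\ge\frac{-\log(2\gamma)}{6n+1}.\tag{3.4}$$
By (3.3), the function $r=a/((1+\eta)b_1)$ belongs to $\mathcal S(E)$. On $\mathbb T$ it satisfies $|r-w|\le\eta+3\delta_1$.

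Finally, choose $\ell'>\ell$ such that $\sigma_{n+1}\le e^{-\ell'n}$ for infinitely many n. For these n take $\delta=e^{-\ell'n}$. With η fixed and $n\to\infty$, both $\delta_1$ and γ tend to 0, and the right side of (3.4) tends to $\ell'/6$. So for a large such n we have $\operatorname{mod}E\ge\ell/6$ and $|r-w|\le2\eta$ on $\mathbb T$. Let $\eta\to0$. ∎

## 4. An estimate uniform over all obstacles

The obstacles in the definition of R may become arbitrarily complicated. We therefore need bounds that depend only on their moduli.

**Lemma 8.** *Let E be an obstacle and $\epsilon=\operatorname{mod}E$.*

(a) *Every $g\in\mathcal S(E)$ satisfies $\big|\frac1{2\pi}\int_{\mathbb T}g\,d\tau\big|\le e^{1-\epsilon}$.*

(b) *For every integer $n\ge1/\epsilon$, the polynomials have a subspace of codimension at most n whose elements F satisfy*
$$\Big|\frac1{2\pi}\int_{\mathbb T}Fg\,d\tau\Big|\le e^2\sqrt n\,e^{-n\epsilon}\|F\|_{H^2}\qquad\text{for all }g\in\mathcal S(E).$$

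*Proof.* The function $p=\epsilon U$ has flux $2\pi$. So
$$p(\tau)=\int\log\Big|\frac{1-\bar a\tau}{\tau-a}\Big|\,d\nu(a)$$
for a probability measure ν on $\partial E$.

For $n\ge1/\epsilon$, put $\vartheta=\min(1,n(\epsilon-p))$. Then $\vartheta=1$ on $\mathbb T$, $\vartheta=0$ on E, and $\int|\nabla\vartheta|^2dA=2\pi n$. Apply Stokes' theorem to $\vartheta Fg\,d\tau$ on $\{t<p<\epsilon-t\}$ and let $t\to0$. This gives
$$\Big|\frac1{2\pi}\int_{\mathbb T}Fg\,d\tau\Big|\le\frac1{2\pi}\int|F||\nabla\vartheta|\,dA\le\Big(\frac n{2\pi}\int_{\{p>\epsilon-1/n\}}|F|^2dA\Big)^{1/2}.\tag{4.1}$$

(a) The case $\epsilon\le1$ is trivial, so assume $\epsilon>1$. Let $\alpha(t)$ be the area of $\{p>t\}$. The isoperimetric inequality, the Cauchy–Schwarz inequality and the coarea formula give
$$4\pi\alpha(t)\le\operatorname{length}(\{p=t\})^2\le-2\pi\alpha'(t)$$
for almost every $t\in(0,\epsilon)$. Hence $\alpha(t)\le\pi e^{-2t}$, which is Carleman's inequality. Now use (4.1) with $n=1$ and $F=1$.

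(b) By (4.1), it suffices to prove that
$$\int_{\mathbb D}|F|^2e^{2np}\,dA\le2\pi e^2\|F\|_{H^2}^2\tag{4.2}$$
on a subspace of codimension at most n.

We use Hörmander's estimate ([Hö]; see [De] for non-smooth weights) in the following form. Let φ be continuous and subharmonic on $\mathbb C$, with $\Delta\varphi\ge\Theta\,dA$ for a bounded function $\Theta\ge0$. If $u\in L^2(e^{-\varphi}dA)$ is orthogonal to the entire functions in that space, then
$$\int|u|^2e^{-\varphi}dA\le4\int|\bar\partial u|^2\,\Theta^{-1}e^{-\varphi}dA .$$

Choose $d>0$ so small that $np\le1$ on the ring $\mathcal A=\{e^{-d}<|\tau|<1\}$. Let χ equal 1 for $|\tau|\le e^{-d}$, equal $d^{-1}\log(1/|\tau|)$ on $\mathcal A$, and vanish for $|\tau|\ge1$. Let q be the radial function with $q(0)=0$ and $r\partial_rq=1-\chi$. Put
$$\varphi=2n\int\log|\tau-a|\,d\nu(a)+2q,\qquad h=n\int\log(1-\bar a\tau)\,d\nu(a).$$
Then $q\ge0$, and $|e^h|^2e^{-\varphi}=e^{2np-2q}$ on $\mathbb D$. We may take $\Theta=2\Delta q=2d^{-1}|\tau|^{-2}\mathbf 1_{\mathcal A}$.

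At infinity, $\varphi=2(n+1)\log|\tau|+O(1)$. The entire functions in $L^2(e^{-\varphi}dA)$ are therefore the polynomials of degree less than n. Impose on F the n linear conditions that $u=\chi Fe^h$, extended by zero, be orthogonal to them. On $\mathcal A$ we have $4|\bar\partial\chi|^2/\Theta=1/(2d)$, so
$$\int_{|\tau|\le e^{-d}}|F|^2e^{2np}dA\le\frac{e^2}{2d}\int_{\mathcal A}|F|^2dA\le\pi e^2\|F\|_{H^2}^2 .$$
The ring $\mathcal A$ contributes at most $\pi e^2\|F\|_{H^2}^2$ to the integral in (4.2). This proves (4.2). ∎

## 5. Proofs of Theorems 1 and 2

### The two inequalities of Theorem 1

Apply Proposition 5 and take $Q=f_+$, $\phi_j^+(\tau)=\tau$ and $\phi_j^-=r_j$. This gives $R(\Gamma)\ge\ell/6$ for every positive ℓ below the upper limit, which proves the inequality involving $6R$.

For the other inequality, let $\epsilon,Q,E_j,\phi_j^\pm$ be as in the definition of R, and use the chart $\tau=Q^{-1}$. Fix $\eta>0$. Let n be large, and put $L=\lceil e^{\eta n}\rceil>n$ and $\mathcal P=\operatorname{span}(\tau,\dots,\tau^L)$. Note that $\|F'\|_{H^2}\le\sqrt L\|F\|_\tau$ on $\mathcal P$.

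Apply Lemma 8(b) to $F'$. It gives subspaces $W_j\subset\mathcal P$ of codimension n such that
$$\Big|\frac1{2\pi}\int_{\mathbb T}(\phi_j^\pm)^l\,dF\Big|\le e^2\sqrt{nL}\,e^{-n\epsilon}\|F\|_\tau\qquad(F\in W_j,\ l\ge1).$$
A subsequence of the $W_j$ converges in the Grassmannian of $\mathcal P$ to a subspace $W_\infty$. For $F\in W_\infty$ and $\zeta\in\{z,w\}$, the same bound then holds for $|\beta(F,\zeta^l)|$. By the Cauchy–Schwarz inequality,
$$|\beta(F,v)|\le e^2\sqrt n\,L\,e^{-n\epsilon}\|F\|_\tau\|v\|_\zeta\qquad\big(F\in W_\infty,\ v\in\operatorname{span}(\zeta,\dots,\zeta^L)\big).$$

The charts τ and ζ are smooth and have the same orientation. So for $k,l\ge1$ the phase of $\tau^k\zeta^l$ has derivative at least $c(k+l)$. Repeated integration by parts gives $|\beta(\tau^k,\zeta^l)|\le C_N(k+l)^{-N}$ for every N. The entries with $\max(k,l)>L$ therefore define a form on $\mathcal D_\tau\times\mathcal D_\zeta$ of norm $O(L^{-N})$, for every N.

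Take $W=W_\infty\oplus\overline{\operatorname{span}}\{\tau^k:k>L\}$ and $N\ge\epsilon/\eta$. Lemma 4 and (2.4) give
$$\mu_{n+1}\le C\sqrt n\,e^{-(\epsilon-\eta)n},$$
with C independent of n. Hence $\liminf\frac1n\log\frac1{\mu_n}\ge\epsilon-\eta$. Let $\eta\to0$ and $\epsilon\to R(\Gamma)$.

### Curves with small $\epsilon_\Gamma$ and large R

For distinct $x,y\in(0,1)$, put
$$\psi(\xi)=\xi\cdot\frac{\xi^2-y^2}{1-y^2\xi^2}\cdot\frac{1-x^2\xi^2}{\xi^2-x^2}.$$
Fix x. Let E consist of two closed discs about $\pm x$, so small that $\operatorname{mod}E\ge M$.

As $y\to x$, ψ tends uniformly to the identity near $\mathbb T\cup\partial E$. So for y close to x, it is an analytic diffeomorphism of $\mathbb T$, and $\psi\in\mathcal S(E)$ by the maximum principle. By conformal welding, $\psi=f_-^{-1}\circ f_+$ on $\mathbb T$ for some analytic Jordan curve Γ. Taking $Q=f_+$ shows that $R(\Gamma)\ge M$.

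Now suppose that $\epsilon_\Gamma>\epsilon:=1/M$, and take $\phi^\pm$ from (1.2). The identity $\psi\circ\phi^+=\phi^-$ holds on $\mathbb T$, and hence throughout $e^{-\epsilon}<|\tau|<1$. So $\phi^+$ omits the poles $\pm x$ of ψ. The functions
$$h_\pm=-\log\Big|\frac{\phi^+\mp x}{1\mp x\phi^+}\Big|$$
are therefore nonnegative and harmonic in this annulus, and they vanish on $\mathbb T$. Since $\phi^+$ has degree one on $\mathbb T$, their means over $|\tau|=r$ equal $\log(1/r)$.

Harnack's inequality gives $h_\pm(e^{-\epsilon/2})\ge c$, where $c>0$ depends only on ε. Thus the point $\phi^+(e^{-\epsilon/2})$ lies within pseudohyperbolic distance $e^{-c}$ of both x and $-x$. This is impossible if x was chosen close enough to 1, depending only on M. For such x we have $\epsilon_\Gamma\le1/M$. Theorem 1 is proved. ∎

### Proof of Theorem 2

If $\limsup\frac1n\log\frac1{\mu_n}=0$, there is nothing to prove. Otherwise take ℓ and $r_j$ as in Proposition 5.

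Put $T(x)=f_+'(0)/(x-f_+(0))$. Then
$$T(f_+(\xi))=\xi^{-1}+c_0+c_1\xi+\cdots,\qquad c_1=-S_{f_+}(0)/6,$$
where S denotes the Schwarzian derivative. A univalent function on $\mathbb D$ with such an expansion omits only values within distance 2 of $c_0$. Hence
$$Y(\xi)=\tfrac12\,\overline{T(f_-(1/\bar\xi))-c_0}$$
belongs to the disc algebra and satisfies $|Y|\le1$. So $Y\circ r_j\in\mathcal S(E_j)$.

On $\mathbb T$, the functions $Y\circ r_j$ converge uniformly to $\frac12\overline{T\circ f_+-c_0}$, whose coefficient of $\xi^{-1}$ is $\bar c_1/2$. Lemma 8(a) gives $|c_1|\le2e^{1-\ell/6}$.

This holds for every choice of the interior map $f_+$. Precomposing with automorphisms of $\mathbb D$, we obtain
$$(1-|\xi|^2)^2|S_{f_+}(\xi)|\le2k\quad\text{on }\mathbb D,\qquad k=6e^{1-\ell/6}.$$
If $k<1$, the Ahlfors–Weill theorem [AW] extends $f_+$ to a quasiconformal map of the sphere with Beltrami coefficient bounded by k. Ahlfors's eigenvalue inequality [Ah] then gives $2\mu_1\le k$. If $k\ge1$, this inequality is trivial. Hence
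$$e^{-\ell}\ge(\mu_1/3e)^6\ge(\mu_1/9)^6 .$$
Let ℓ tend to the upper limit. The last assertion of the theorem follows because $\mu_n$ is nonincreasing and $\mu_1>0$ unless Γ is a circle. ∎

## 6. Proof of Theorem 3

**Upper bound.** The bound is continuous in ε, so we may assume $\epsilon<\epsilon_\Gamma$. Put $\rho=e^{-\epsilon}$, take Q and $\phi^\pm$ from (1.2), and use the chart $\tau=Q^{-1}$.

Let $v=g(\zeta)=\sum v_k\tau^k$, where g is a polynomial and $\zeta\in\{z,w\}$. Let ϕ be the corresponding map $\phi^\pm$. We argue as in Littlewood's subordination theorem. Choose a polynomial h with $\operatorname{Re}h=|g|^2$ on $\mathbb T$. Then $|g\circ\phi|^2\le\operatorname{Re}(h\circ\phi)$ for $\rho<|\tau|\le1$, with equality on $\mathbb T$. The circular means of $h\circ\phi$ are constant, so
$$\sum|v_k|^2r^{2k}\le\sum|v_k|^2\qquad(\rho<r<1).$$

Let $r\to\rho$, and use $1-\rho^{2k}\le k(1-\rho^2)$ for $k\ge1$. This gives
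$$\sum_{k\ge1}\omega_k\,k|v_{-k}|^2\le\|P_\tau^+v\|_\tau^2,\qquad\omega_k=\frac1k\sum_{j=1}^k\rho^{-2j}.$$
By density, this holds for all $v\in\mathcal D_z\cup\mathcal D_w$.

The sequence $\omega_k$ is increasing, with $\omega_1=\rho^{-2}$ and $\omega_n\ge\rho^{-2n}/n$. In particular $\|P_\tau^-v\|_\tau\le\rho\|P_\tau^+v\|_\tau$. By (2.2), Lemma 4 therefore applies with
$$K^2=\frac1{1-\rho^2},\qquad W=\overline{\operatorname{span}}\{\tau^k:k\ge n\},\qquad\delta=\sqrt n\,\rho^n .$$
Since W has codimension $n-1$, we get $\mu_n\le\sqrt n\,\rho^n/(1-\rho^2)$.

**Lower bound.** Let $Q(\xi)=\xi+a\xi^{-n}$ with $a=(1-\rho)\rho^n$. Then
$$\frac{Q(\xi)-Q(\eta)}{\xi-\eta}=1-a\sum_{k=1}^n\xi^{-k}\eta^{-(n+1-k)} .$$
For $|\xi|\ge\rho$ and $|\eta|\ge1$, the subtracted term has modulus at most $1-\rho^n<1$. So Q is the exterior conformal map of an analytic Jordan curve, and this curve has $\epsilon_\Gamma\ge\epsilon$.

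Take logarithms. For $k,l\le n$, we find $g_{kl}=a$ if $k+l=n+1$, and $g_{kl}=0$ otherwise. The upper left $n\times n$ block of G thus has singular values $a\sqrt{k(n+1-k)}\ge a\sqrt n$. Hence $2\mu_n=s_n(G)\ge(1-\rho)\sqrt n\,\rho^n$. ∎
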